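\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[letterpaper,textwidth=6.25in,textheight=8.7in,centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Ex}{\mathbb E}
\numberwithin{equation}{section}
\title[Bennett's inequality: four matrices and exponents below two]{Bennett's bilinear inequality: four extremal matrices and exponents below two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
For $p,q\in[2,\infty]$ the optimal constant in Bennett's real bilinear inequality is known to be given by five sign matrices. We reduce this list to four and prove that four is the minimum. We then treat the exponents below two. The constant is found exactly on a neighborhood of the diagonal $1<p=q<2$, and elsewhere up to a factor $1+O(\min(p,q)-1)$. For $1<p<2\le q$ its $p'$-th power equals the Gaussian moment of order $p'$ up to a bounded additive error, which is at most one if $p'\ge30$. In this range the constant tends to $\sqrt2$ as $p\uparrow2$. It is therefore discontinuous, and no finite list of matrices serves for all exponents.
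\end{abstract}
\maketitle

\section{Introduction}
We find the shortest list of matrices that gives the optimal constants in Bennett's inequality for $p,q\ge2$, and we study these constants on the rest of the square $[1,\infty]^2$. The inequality is the bilinear member of a family of results on signs with small norm that began with Salem and Zygmund \cite{SZ} and Kahane \cite{Kahane}. For $A\in\{-1,1\}^{m\times n}$ put
\[
 F_A(p,q)=\frac{\|A\|_{p\to q'}}{\max\{n^{1/p'}m^{(1/2-1/q)_+},\ m^{1/q'}n^{(1/2-1/p)_+}\}},
\]
where $\|A\|_{p\to q'}$ is the norm of the form $y^tAx$ on $\ell_p^n\times\ell_q^m$. Let
\[
 k_{p,q}(m,n)=\min_{A\in\{-1,1\}^{m\times n}}F_A(p,q),\qquad C(p,q)=\sup_{m,n\ge1}k_{p,q}(m,n).
\]
Bennett \cite[Proposition 3.2]{Bennett} proved that $C(p,q)$ is finite for all $p,q\in[1,\infty]$. Clearly $C(p,q)=C(q,p)$ and $C(1,q)=1$.

Pellegrino and Raposo \cite{PR2} obtained $C(p,q)\le\sqrt{8/5}$ for $p,q\ge2$, and their interpolation argument gives $C(p,p)\le(8/5)^{1/p'}$ for $p\le2$. N\'u\~nez-Alarc\'on, Pellegrino, Raposo and Serrano-Rodr\'iguez \cite{NPRS} then expressed $C(p,q)$, for $p,q\ge2$, through five sign matrices and their transposes. They compared their two square matrices when $p,q\ge4$ and on the boundary of $[2,\infty]^2$. They left undecided whether their two $5\times4$ matrices are needed, and they did not consider exponents below two. We show that one of the square matrices can always be discarded and that each of the other four matrices is needed.

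Below two, the order of magnitude of $C(p,q)$ follows from the estimates of Lata{\l}a and Strzelecka \cite{LS} for random sign matrices, together with the averaging argument \eqref{eq:average}. This determines $C(p,q)$ up to an absolute factor. For $p\le q$ we determine $C(p,q)^{p'}$ up to an absolute factor, and up to an absolute additive term if $q\ge2$. Near the diagonal we obtain the exact value. We also compute the asymptotic constant for $p,q<2$, which was left open in \cite[Remark 3.7]{PR}.

\subsection*{The jump at the exponent two}
The bound $\sqrt{8/5}$ fails as soon as $p$ drops below two while $q\ge2$. Indeed, let $s=p'\in(2,\infty)$ and $n=\lceil m^{s/2}\rceil$, and let $a_1,\ldots,a_n$ be the columns of any $m\times n$ sign matrix $A$. The diagonal entries of $AA^t$ equal $n$, so $\sum_{i,j}\langle a_i,a_j\rangle^2=\operatorname{tr}(AA^t)^2\ge mn^2$. Hence $\sum_{j\ne i}\langle a_i,a_j\rangle^2\ge m(n-m)$ for some $i$. Testing $A^t$ on $a_i$ and using the power means, we get
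\begin{equation}\label{eq:two}
 F_A(p,q)^s\ge\frac{\sum_j|\langle a_i,a_j\rangle|^s}{nm^{s/2}}
 \ge\frac{m^{s/2}}n+\Big(1-\frac mn\Big)^{s/2}\longrightarrow2\qquad(m\to\infty).
\end{equation}
Thus $C(p,q)\ge2^{1/p'}$, which is close to $\sqrt2$ for $p$ close to two. We prove that $\sqrt2$ is the exact limit.

\subsection*{Entropy and sampling}
The small matrices are compared through the entropy of their test vectors. As in Hirschman's work \cite{Hirschman}, entropy enters as the derivative of the $\ell_t$ norms at $t=2$. The large sizes lead to the approximation of moments by samples; see \cite{GR} and the recent paper \cite{DK}. In those results the sample size is $m^{s/2}$ times a logarithmic or unspecified constant factor, whereas here it is prescribed and no constant may be lost. We use two standard devices of that subject: separating large and small inner products \cite{Bourgain}, and counting threshold sets \cite{VC}. The Khintchine constant defined below also governs the limiting norms of random matrices with a fixed aspect ratio \cite{ARM}.

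All spaces are real, $t'$ is the conjugate exponent of $t$, and $J_n$ is the all-ones matrix of order $n$. Equivalence of sign matrices is generated by permutations and sign changes of rows and columns, and a \emph{type} is a sign vector modulo sign. An $m\times n$ sign matrix is \emph{extremal} at $(p,q)$ if $F_A(p,q)=k_{p,q}(m,n)=C(p,q)$.

\section{Main results}
We write $\pm$ for $\pm1$ and put
\[
E=\begin{pmatrix}+&+&+&+&+\\+&+&+&+&-\\+&+&-&-&+\\+&+&-&-&-\\+&-&+&-&+\end{pmatrix},\qquad
B=\begin{pmatrix}+&+&+\\+&+&-\\+&-&+\\+&-&-\\+&+&+\end{pmatrix},
\]
\[
D_1=\begin{pmatrix}+&+&+&+\\+&+&-&-\\+&-&+&-\\+&-&-&+\\+&+&+&+\end{pmatrix},\qquad
D_2=\begin{pmatrix}+&+&+&+\\+&+&+&-\\+&-&-&+\\+&+&-&+\\+&-&+&+\end{pmatrix}.
\]

\begin{theorem}[Reduction to four sign matrices]\label{thm:four}
For all $p,q\in[2,\infty]$ the matrix $E$ has the least norm among the $5\times5$ sign matrices, and, with every term evaluated at $(p,q)$,
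\begin{equation}\label{eq:four}
 \boxed{C=\max\big\{F_E,\ \min(F_{D_1},F_{D_2}),\ \min(F_{D_1^t},F_{D_2^t}),\ F_B,\ F_{B^t}\big\}.}
\end{equation}
Each of $E,D_1,D_2,B$ is, up to equivalence and transposition, the only extremal matrix on some nonempty open subset of $[2,\infty]^2$.
\end{theorem}

Let $W=J_5-2I_5$, and let $D_3$ consist of the first four columns of $W$.

\begin{theorem}[Exact constants below two]\label{thm:diag}
There is an open set $U$ containing $\{(t,t):1<t<2\}$ such that, for $(p,q)\in U$ with $p\le q$,
\begin{equation}\label{eq:near}
 \boxed{C(p,q)=\max\Big\{6^{1/q'}(2/9)^{1/p'},\ \min\big\{2^{1/p'}(4/5)^{1/q'},F_W(p,q)\big\},\ F_{D_3^t}(p,q)\Big\}.}
\end{equation}
In particular, for every $1<p<2$,
\begin{equation}\label{eq:diag}
 C(p,p)^{p'}=\max\Big\{\tfrac43,\ \tfrac15\min\big\{8,\|W\|_{p\to p'}^{p'}\big\}\Big\}.
\end{equation}
Near $(t,t)$, formula \eqref{eq:near} reduces to $2^{1/p'}(4/5)^{1/q'}$ if $20/11\le t<2$, and to $6^{1/q'}(2/9)^{1/p'}$ if $t>1$ is sufficiently close to one.
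\end{theorem}

Let $S_y=\sum_iy_i\varepsilon_i$, where the $\varepsilon_i$ are independent random signs, and let $\gamma_s$ be the $L_s$ norm of a standard Gaussian variable. For $1<p\le2$ define the Khintchine constant
\[
 \kappa(p,q)=\sup\big\{(\Ex|S_y|^{p'})^{1/p'}:\|y\|_{\min(q,2)}\le1\big\}.
\]
By the sharp Khintchine inequality \cite{Haagerup}, $\kappa(p,q)=\gamma_{p'}$ for $q\ge2$.

\begin{theorem}[All remaining exponents]\label{thm:all}
There is an absolute constant $K$ such that, if $1<p<2$, $p\le q\le\infty$ and $s=p'$,
\begin{equation}\label{eq:all}
 \kappa(p,q)\le C(p,q)\le K^{1/s}\kappa(p,q).
\end{equation}
If $q\ge2$, then
\begin{equation}\label{eq:mixed}
 \boxed{\max\{2,\gamma_s^s\}\le C(p,q)^s\le\gamma_s^s+K,}
\end{equation}
and $K$ may be replaced by $1$ in \eqref{eq:mixed} when $s\ge30$. Moreover, $C(p,q)\to\sqrt2$ as $p\uparrow2$, uniformly in $q\in[2,\infty]$.
\end{theorem}

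Every $F_A$ is continuous, so no formula built from maxima and minima of finitely many $F_A$ holds in a neighborhood of a point $(2,q)$ with $q\ge2$. When both exponents are below two, finitely many sizes still suffice at each point.

\begin{theorem}[Asymptotic constants]\label{thm:asym}
If $1<p\le q<2$, then
\[
 \limsup_{m+n\to\infty}k_{p,q}(m,n)=\kappa(p,q)<C(p,q).
\]
If $1<p<2\le q$ and $s=p'$, then $\max\{2,\gamma_s^s\}\le\limsup_{m+n\to\infty}k_{p,q}(m,n)^s\le\gamma_s^s+1$.
\end{theorem}

These results fall short of an exact formula on the whole square. We do not know the exact value of $C(p,q)$ when $1<p<2$, $p\le q$ and $(p,q)\notin U$, and we have not made $U$ or $K$ explicit.

\subsection*{Two examples}
Theorem~\ref{thm:diag} gives $C(15/8,15/8)=(8/5)^{7/15}$. For $q\ge2$, Theorem~\ref{thm:all} gives $29!!\le C(30/29,q)^{30}\le29!!+1$, which determines this constant with relative error below $10^{-17}$.

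\section{The square matrices of order five}\label{sec:square}
Besides $E$ we use the symmetric matrix
\[
 G=\begin{pmatrix}-&-&+&+&+\\-&+&+&+&+\\+&+&-&+&+\\+&+&+&-&+\\+&+&+&+&-\end{pmatrix}.
\]
Consider a $5\times5$ sign matrix whose rows have distinct types, and join two rows if their inner product is $\pm3$. By \cite[Lemma 3.3 and its proof]{NPRS}, the matrices with no edge, with one edge, and with exactly two disjoint edges form three equivalence classes. These contain $W$, $G$ and $E$, respectively; the last two are the classes of $E_2$ and $E_1$ in that paper.

We also use \cite[Theorem 2.1]{NPRS}. It states that for $p,q\ge2$ the supremum defining $C(p,q)$ is attained, and only in sizes among $5\times5$, $5\times4$, $5\times3$ and their transposes. It also states that the minima in these three sizes are attained in $\{E,G\}$, in $\{D_1,D_2\}$ and at $B$. Thus \eqref{eq:four} will follow from $F_E\le F_G$.

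For $x\in\mathbb R^5$ put
\begin{align*}
 \sigma_0&=x_1+x_2+x_3+x_4,&\sigma_1&=x_1+x_2-x_3-x_4,\\
 \sigma_2&=x_1-x_2+x_3-x_4,&\sigma_3&=x_1-x_2-x_3+x_4.
\end{align*}
Then
\begin{equation}\label{eq:Ex}
 Ex=(\sigma_0+x_5,\ \sigma_0-x_5,\ \sigma_1+x_5,\ \sigma_1-x_5,\ \sigma_2+x_5).
\end{equation}
The symmetric matrix $E$ has eigenvalues $\pm\sqrt8$ on the plane of vectors $(a,a,b,b,0)$, eigenvalues $(1\pm\sqrt{17})/2$ on the plane of vectors $(a,-a,a,-a,b)$, and eigenvalue $0$ at $(1,-1,-1,1,0)$. Hence $\|E\|_{2\to2}=\sqrt8$.

For a nonzero vector $w$ let $H(w)=-\sum\pi_i\log\pi_i$, where $\pi_i=w_i^2/\|w\|_2^2$. The function $1/t\mapsto\log\|w\|_t$ is convex, with derivative $H(w)$ at $1/2$. Therefore
\begin{equation}\label{eq:tangent}
 \|w\|_t\ge e^{(1/t-1/2)H(w)}\|w\|_2,\qquad1\le t\le\infty.
\end{equation}
Put $M=25/6$, so that $\log M=1.4271\ldots$

\begin{lemma}\label{lem:G}
For $p,q\in[2,\infty]$ one has $\|G\|_{p\to q'}\ge\sqrt8\,M^{1-1/p-1/q}$.
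\end{lemma}
\begin{proof}
Let $u=(1,3,2,2,2)$ and $v=(1,4,3,3,3)$. Then $Gv=4u$, $\|v\|_2=\sqrt2\|u\|_2$, and
\begin{align*}
 H(u)&=\log22-(9\log9+12\log4)/22=1.4360\ldots>\log M,\\
 H(v)&=\log44-(16\log16+27\log9)/44=1.4276\ldots>\log M.
\end{align*}
Set $\theta=p'-1\in[0,1]$, $a=(1/2)^\theta$, $b=(3/2)^\theta$ and $x=(a,b,1,1,1)$. Since $\langle u,x\rangle=\|u\|_{p'}\|x\|_p$, inequality \eqref{eq:tangent} gives
\[
 \|Gx\|_2\ge\frac{\langle x,Gv\rangle}{\|v\|_2}=\sqrt8\,\frac{\|u\|_{p'}}{\|u\|_2}\|x\|_p\ge\sqrt8\,M^{1/2-1/p}\|x\|_p.
\]
The vector $Gx$ is proportional to $(c,d,1,1,1)$, where
\[
 c=\frac{3-a-b}{1+a+b},\qquad d=\frac{3-a+b}{1+a+b}.
\]
We have $a\le1\le b$, and $a+b\le2$ by concavity of $t^\theta$. Also $7a+b\ge5$, because $7a+b$ decreases for $\theta\in[0,1]$. These inequalities give $1/3\le c\le1\le d\le4/3$.

The derivative of $H$ with respect to $w_i^2$ has the sign of $-\log\pi_i-H(w)$. So $H$ does not decrease when the smallest modulus is raised or the largest is lowered. Starting from $v/3$, we obtain $H(Gx)\ge H(v)$. Now \eqref{eq:tangent} yields $\|Gx\|_{q'}\ge M^{1/2-1/q}\|Gx\|_2$.
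\end{proof}

\begin{lemma}\label{lem:entropy}
Let $x\in\mathbb R^5$ be nonzero and nonnegative, with $x_1\ge x_3+x_5$ and $x_2\ge x_4+x_5$. Then $H(x)\le\log M$.
\end{lemma}
\begin{proof}
Let $g(t)=t^2(1-\log t^2)\le1$. If $x$ is scaled so that $\|x\|_2^2=e^{H(x)}$, then $\sum g(x_i)=e^{H(x)}$. It therefore suffices to prove
\[
 g(a)+g(c)+\tfrac12g(z)\le2+\tfrac1{12}\qquad(c,z\ge0,\ a\ge c+z).
\]
Put $\alpha=(a-1)_+$ and $\beta=(1-c)_+$, so that $z\le\alpha+\beta$. Since $g'(1)=0$ and $g''\le-4$ on $[1,\infty)$, we have $g(a)\le1-2\alpha^2$. Since $2\log c\ge c-1/c$ on $(0,1]$, we have $g(c)\le1-(2-\beta)\beta^2$. It remains to show that
\[
 \Delta:=2\alpha^2+(2-\beta)\beta^2\ge\tfrac12g(z)-\tfrac1{12}.
\]
If $\beta\le1/3$, then $\Delta\ge2\alpha^2+\frac53\beta^2\ge\frac{10}{11}z^2$ by Cauchy--Schwarz, and the maximum of $g(z)-\frac{20}{11}z^2$ is $e^{-20/11}<1/6$. If $\beta>1/3$, use $g(z)\le2e^{-1/2}z\le\frac54z$. The function $(2-\beta)\beta^2-\frac58\beta$ increases on $[1/3,1]$, so
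\[
 \Delta-\tfrac12g(z)\ge\big(2\alpha^2-\tfrac58\alpha\big)+\big((2-\beta)\beta^2-\tfrac58\beta\big)\ge-\tfrac{25}{512}-\tfrac5{216}>-\tfrac1{12}.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:EG}
For all $p,q\in[2,\infty]$ one has $\|E\|_{p\to q'}\le\|G\|_{p\to q'}$.
\end{proposition}
\begin{proof}
Choose $x,y$ with $\|x\|_p=\|y\|_q=1$ and $y^tEx=\|E\|_{p\to q'}$. Write $X_1=x_1+x_2$, $X_2=x_3+x_4$, and define $Y_1,Y_2$ in the same way. Then
\[
 y^tEx=X_1Y_1+X_1Y_2+X_2Y_1-X_2Y_2+\sigma_2(y)x_5+\sigma_2(x)y_5+x_5y_5.
\]
By signed permutations within the pairs $(x_1,x_2)$ and $(x_3,x_4)$, make their sums and differences nonnegative. Interchange the pairs if needed so that $X_1\ge X_2$, and replace $x_5$ by $|x_5|$. Do the same for $y$. The last three terms do not decrease. Neither does the sum of the first four: one of them is always nonpositive, and now only the one of least modulus can be negative. Thus we may assume $\sigma_1(x),\sigma_1(y),x_5,y_5\ge0$.

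Suppose that $\sigma_1(x)\le|\sigma_3(x)|+2x_5$. Replace the fourth row of $E$ by $(e,-e,-e,e,1)$, where $e=\pm1$ and $e\sigma_3(x)\ge0$. The new matrix has exactly one edge, so it is equivalent to $G$. The fourth coordinate of \eqref{eq:Ex} becomes $|\sigma_3|+x_5\ge|\sigma_1-x_5|$, and the others are unchanged. The assertion follows. Since $E$ and $G$ are symmetric, the same argument applies if $\sigma_1(y)\le|\sigma_3(y)|+2y_5$.

In the remaining case, the identity $\sigma_1-|\sigma_3|=2\min(x_1-x_3,x_2-x_4)$ gives $x_1>x_3+x_5$ and $x_2>x_4+x_5$. The third and fourth coordinates of $Ey$ are $\sigma_1(y)\pm y_5>0$, so maximality forces $x_3,x_4\ge0$. Hence Lemma~\ref{lem:entropy} applies to $x$, and likewise to $y$. By \eqref{eq:tangent} and Lemma~\ref{lem:G},
\[
 y^tEx\le\sqrt8\,\|x\|_2\|y\|_2\le\sqrt8\,M^{1-1/p-1/q}\le\|G\|_{p\to q'}.\qedhere
\]
\end{proof}

\section{Necessity of the four matrices}\label{sec:necessity}
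On $[2,\infty]^2$ only finitely many matrices compete, and their norms are continuous in $(p,q)$. It is therefore enough to find, for each of the four matrices, one point where it is the only extremal matrix up to equivalence and transposition.

\subsection{The five-by-four matrices}
\begin{lemma}\label{lem:first}
Let $\alpha=1-2/p$ and $\beta=1-2/q$. As $(p,q)\to(2,2)$,
\[
 \log\|A\|_{p\to q'}^2=\log\|A\|_{2\to2}^2+\max_u\{\alpha H(u)+\beta H(Au)\}+o(|\alpha|+|\beta|),
\]
where $u$ runs over the unit eigenvectors of $A^tA$ for its largest eigenvalue.
\end{lemma}
\begin{proof}
By convexity and Dini's theorem, $\log\|u\|_p^2=-\alpha H(u)+o(\alpha)$ uniformly on the Euclidean sphere. Up to the stated error, $\log\|A\|_{p\to q'}^2$ is thus the maximum of $\log(v^tAu)^2+\alpha H(u)+\beta H(v)$ over Euclidean unit vectors. The maximizing pairs approach the set where $|v^tAu|=\|A\|_{2\to2}$, and $H$ is uniformly continuous on the sphere.
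\end{proof}

The eight types of length four form two parity families. Distinct types of one family are orthogonal, and types of different families have inner product $\pm2$. Five distinct types give a matrix equivalent to $D_2$ or $D_3$ \cite[Section 3.2]{NPRS}.

Suppose a row $w$ of a $5\times4$ matrix $A$ has multiplicity $c$, and $c'$ rows lie in the other family. Then $\|Aw\|_2^2/\|w\|_2^2=4c+c'$. So if $\|A\|_{2\to2}^2\le8$ and a type is repeated, all rows lie in one family, with multiplicities $(2,1,1,1)$ or $(2,2,1,0)$. This gives $D_1$ or the matrix $D_4$ formed by the first four columns of $E$.

The matrices $E,D_1,\ldots,D_4$ have squared spectral norm $8$, while $B$ has $7$. Near $(2,2)$ we therefore need only compare $E,D_1,\ldots,D_4$ and their transposes. Take $\alpha=\rho\beta$ with $\beta\downarrow0$. Lemma~\ref{lem:first} gives
\[
 \log F_A^2=\log\tfrac85-\beta\,\delta_A(\rho)+o(\beta),\qquad
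 \delta_A(\rho)=\min_u\{\rho(\log n-H(u))+\log m-H(Au)\}.
\]
The Gram matrices of $D_1$ and $D_3$ equal $4I_4+J_4$, and that of $D_2$ has eigenvalues $8,4,4\pm2\sqrt2$. The largest eigenvalue is simple in each case, and up to scaling the data are
\[
\begin{array}{c|c|c|c}
 A&u&Au&\delta_A(\rho)\\\hline
 D_1&(1,1,1,1)&(1,0,0,0,1)&\log(5/2)\\
 D_2&(1,0,0,1)&(1,0,1,1,1)&\rho\log2+\log(5/4)\\
 D_3&(1,1,1,1)&(1,1,1,1,2)&\log(5/4)
\end{array}
\]
Also $\delta_{D_1^t}(\rho)=\rho\log(5/2)$.

For $D_4$ the vectors $u$ are proportional to $(\cos\theta,\cos\theta,\sin\theta,\sin\theta)$, and for $E$ a zero is appended. In both cases $H(u)+H(Au)=\log4+\varphi(\cos2\theta)+\varphi(\sin2\theta)$, where
\[
 \varphi(c)=\log2-\sum_{j\ge1}\frac{c^{2j}}{2j(2j-1)}
\]
is the entropy of the weights $(1\pm c)/2$. We have $(1-c^2)\log2\le\varphi(c)\le\log2-c^2/2$, and the first inequality is strict for $0<|c|<1$. So the maximum $\varphi_*$ of $\varphi(\cos2\theta)+\varphi(\sin2\theta)$ satisfies $\log2<\varphi_*\le\log4-1/2<\log(5/2)$. Consequently
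\[
 \delta_{D_4}(1)=\log5-\varphi_*<\log(5/2)<\log(25/4)-\varphi_*=\delta_E(1).
\]
For $\rho$ slightly larger than one it follows that
\[
 \max\{\delta_{D_1},\delta_{D_3},\delta_{D_4}\}<\delta_{D_2}<\min\{\delta_{D_1^t},\delta_E\}.
\]
For small $\beta$, then, $D_2$ is the unique minimizer in its size and the other sizes give smaller values. So it is the only extremal matrix.

For $\rho=1$, that is $p=q$, the same comparison leaves $D_1$ and $D_2$, which agree to first order. Put $r=p'$, $\eta=1-r/2$ and $z=2^{-1/(2\eta)}$. The first four coordinates of $D_1x$ form a vector $w$ with $\|w\|_2=2\|x\|_2\le4^{1/r}\|x\|_p$. By H\"older's inequality $\|D_1x\|_r^r\le(2^{1/\eta}+3)^\eta\|w\|_2^r$, so
\[
 \|D_1\|_{p\to r}^r\le8(1+3z^2)^\eta\le8+24\eta z^2.
\]
The image of $(1,z,z,1)$ under $D_2$ is $2(1+z,z,1-z,1,1)$. Here $z^r=2z^2$, $z^p\le z^2/2$ and $(1+z)^r+(1-z)^r\ge2+r(r-1)z^2$. Hence
\[
 \|D_2\|_{p\to r}^r\ge\frac{2\big(4+2z^2+r(r-1)z^2\big)}{1+z^2/2}=8+\frac{2r(r-1)z^2}{1+z^2/2}.
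\]
For $p=q$ slightly larger than two, $D_1$ has the smaller norm and is the only extremal matrix.

\subsection{The matrices $E$ and $B$}
We use the boundary values in \cite[Sections 3 and 9]{NPRS}. At $(\infty,2)$ one has $F_E^2=37/25$, while $F_A^2\le7/5$ for $A=B,B^t,D_2,D_1^t$. So only the size $5\times5$ is extremal at $(\infty,r')$ for $r$ slightly smaller than two. There $\|E\|_{\infty\to r}^r=5^r+3^r+3$, and every inequivalent square matrix has $\|A\|_{\infty\to r}^r\ge4\cdot3^r+1$. The second number is larger by strict concavity of $t^{r/2}$. Thus $E$ is the only extremal matrix.

At $(\infty,\infty)$ one has $F_E^2=121/125$, $F_{D_1}^2=1$ and $F_B^2=27/25$. At this point a $5\times3$ matrix whose largest row multiplicity is $c$ has norm $5+2c$. For large finite $p,q$ the only candidates are therefore $B$ and the class $B'$ with multiplicities $(2,2,1,0)$.

Suppose that $\|B'\|_{p\to r}\le\|B\|_{p\to r}$, where $r=q'>1$. Let $v_2,v_3,v_4$ be the middle rows of $B$, and put
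\[
 f_i(x)=|\langle v_i,x\rangle|^r,\qquad\Phi(x)=\|B\|_{p\to r}^r\|x\|_p^r-\|Bx\|_r^r\ge0.
\]
Replacing $v_j$ by $v_i$, $i\ne j$, produces a matrix of the class $B'$, so $|f_i-f_j|\le\Phi$. At a norming vector $x$ of $B$, the function $\Phi$ vanishes together with its gradient. Thus $\nabla f_2(x)=\nabla f_3(x)=\nabla f_4(x)$. These gradients are multiples of the linearly independent vectors $v_i$, so they vanish. This forces $x=0$, a contradiction. Theorem~\ref{thm:four} is proved.

\section{Exponents below two: interpolation and large sizes}\label{sec:large}
From now on $1<p\le2$ and $p\le q$. We write
\[
 s=p',\qquad\lambda=s/\max(q',2)\ge1,\qquad N=\max(m,n),\qquad\nu=\max(n,m^\lambda),
\]
and we omit $p,q$ from $k$ and $\kappa$ when they are clear. The columns of $A$ are $a_1,\ldots,a_n$, and $A_J$ is the submatrix with columns in $J$. The definition and H\"older's inequality give
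\begin{equation}\label{eq:reduce}
 F_A(p,q)^s=\nu^{-1}\|A^t\|_{q\to s}^s\quad(q\le2),\qquad F_A(p,q)\le F_A(p,2)\quad(q\ge2).
\end{equation}

Riesz's convexity theorem \cite{Riesz} holds over the reals for the norms $\ell_a\to\ell_b$ with $a\le b$. Every sign matrix $T$ has $\|T\|_{1\to\infty}=1$, so
\begin{equation}\label{eq:riesz}
 \|T\|_{q\to\lambda q'}^{\lambda q'}\le\|T\|_{2\to2\lambda}^{2\lambda}\qquad(1<q\le2,\ \lambda\ge1).
\end{equation}
Applying this to the matrix whose rows are all sign vectors, and testing $\kappa$ on two equal coordinates, we get
\begin{equation}\label{eq:kappa}
 2^{\lambda-1}\le\kappa^s\le\gamma_{2\lambda}^{2\lambda}.
\end{equation}

Let $h(N)$ be the least Hadamard order not smaller than $N$. The ratio $h(N)/N$ is $8/5$ for $N=5$, is $4/3$ for $N=3,6,9$, and is at most $5/4$ otherwise \cite[Section 4]{NPRS}. It tends to one \cite[Section 2]{PR}. Since $\|A^t\|_{2\to2\lambda}^{2\lambda}\le m^{\lambda-1}\|A\|_{2\to2}^2$, a Hadamard submatrix gives
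\begin{equation}\label{eq:had}
 k(m,n)^s\le m^{\lambda-1}h(N)/\nu\le m^{\lambda-1}h(N)/N.
\end{equation}

For large $m$ we need two known estimates, in which $c,c_1>0$ are absolute constants.
\begin{itemize}
\item[(V)] An $a\times b$ matrix of independent random signs has spectral norm at most $\sqrt a+c_1\sqrt b+t$ with probability at least $1-2e^{-ct^2}$ \cite[Theorem 5.39]{Vershynin}.
\item[(RV)] Let $0<\epsilon<1$, $b\ge2$, $Z=\epsilon^{-2}b\log h$ and $c_1Z\log Z\log^2b\le m\le h$. Every Hadamard matrix of order $h$ has $m$ rows in which any $b$ columns have squared spectral norm at most $(1+\epsilon)m$. This follows from the uniform operator law of large numbers of Rudelson and Vershynin \cite[Section 3]{RV}.
\end{itemize}

\begin{proposition}\label{prop:large}
The following bounds hold as $m\to\infty$, uniformly in $n$.
\begin{enumerate}
\item[(i)] $k_{p,q}(m,n)^s\le\kappa^s+o(1)$, uniformly on compact subsets of $\{1<p\le q<2\}$.
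\item[(ii)] $k_{p,2}(m,n)^s\le\gamma_s^s+1+o(1)$, uniformly for $p$ in compact subsets of $(1,2]$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $n_0=\lceil m^\lambda\rceil$. We may assume $n_0\le n\le2n_0$. Indeed, smaller $n$ are obtained by deleting columns, and larger $n$ by juxtaposing such blocks, since $\|A^ty\|_s^s$ is additive over blocks. Put
\[
 L=\log m,\qquad b=\lfloor m/L^5\rfloor,\qquad\tau=L^{6\lambda},\qquad\psi(t)=\min(|t|^s,\tau).
\]
The exponents are bounded, so $\log n=O(L)$. The function $\psi$ is $s\tau$-Lipschitz. With probability tending to one, a random sign matrix $A$ has the following properties.
\begin{enumerate}
\item[(a)] $\|A_J\|_{2\to2}^2\le(1+o(1))m$ whenever $|J|\le b$.
\item[(b)] $\|A\|_{2\to2}^2=O(n)$, and every submatrix with at most $\lceil\sqrt m\rceil$ rows and $b$ columns has squared spectral norm $o(m)$.
\item[(c)] If $\|y\|_2\le1$ and $y$ has at most $\ell\ge1$ nonzero coordinates, then
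\[
 \sum_j\psi(\langle a_j,y\rangle)\le n\Ex|S_y|^s+O(\tau\sqrt{n\ell L}).
\]
\end{enumerate}
For (a) and (b), apply (V) with $t=\sqrt m/L$ to the $e^{O(m/L^4)}$ submatrices involved. For (c), round $y$ toward zero on the grid $n^{-2}\mathbb Z^m$. This changes its inner product with each sign vector by at most $1/n$. Then apply Hoeffding's inequality to each of the $e^{O(\ell L)}$ rounded vectors.

Let $\|y\|_q\le1$, $w=A^ty$, $r=q'$ and $J=\{j:|w_j|^r>L^6\}$. By (a), and \eqref{eq:riesz} with $1$ in place of $\lambda$, any $b$ of the numbers $|w_j|^r$ have sum at most $(1+o(1))m$. Therefore
\begin{equation}\label{eq:spike}
 |J|<b,\qquad\sum_{j\in J}|w_j|^s\le\Big(\sum_{j\in J}|w_j|^r\Big)^\lambda\le(1+o(1))m^\lambda.
\end{equation}
Outside $J$ we have $|w_j|^s=\psi(w_j)$.

(i) Write $y=y_1+y_2$, where $y_1$ keeps the $\lceil\sqrt m\rceil$ coordinates of largest modulus. Then $\|y_2\|_2^2\le\|y_2\|_\infty^{2-q}\le m^{-(2-q)/(2q)}$, so (b) gives $s\tau\|A^ty_2\|_1=o(n)$. By (c),
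\[
 \sum_j\psi(w_j)\le\sum_j\psi(\langle a_j,y_1\rangle)+o(n)\le n\kappa^s\|y_1\|_q^s+o(n).
\]
By (a), (b) and \eqref{eq:riesz},
\[
 \|A_J^ty\|_s\le\|A_J^ty_1\|_r+\|A_J^ty_2\|_r\le m^{1/r}\big(\|y_2\|_q+o(1)\big).
\]
Since $\kappa\ge1$, $m^\lambda\le n$ and $\|y_1\|_q^s+\|y_2\|_q^s\le1$, we obtain $\|w\|_s^s\le n\kappa^s+o(n)$.

(ii) If $\lambda-1\ge L^{-1/2}$, then $n/m\ge e^{\sqrt L}$, and the error in (c) with $\ell=m$ is $o(n)$. Together with \eqref{eq:spike}, this proves the bound.

If $\lambda-1<L^{-1/2}$, we choose a different matrix. Apply (RV) with $h=h(n)$ and $\epsilon=L^{-1/4}$, and keep $n$ columns. This matrix satisfies (a), hence also \eqref{eq:spike}. Moreover
\[
 \sum_{j\notin J}|w_j|^s\le L^{6(\lambda-1)}\|w\|_2^2\le L^{6/\sqrt L}h(n)=(1+o(1))n.
\]
Since $\gamma_s\ge1$, the bound follows again.
\end{proof}

\section{A neighborhood of the diagonal}
Here $q\le2$. If $A$ has an $a\times b$ submatrix of rank one, then
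\begin{equation}\label{eq:rect}
 \|A\|_{p\to q'}^s\ge a^\lambda b.
\end{equation}

\subsection{The sizes $5\times5$ and $8\times9$}
\begin{lemma}\label{lem:55}
If $1\le\lambda\le2$, then $k(5,5)=\min\{2^{1/p'}(4/5)^{1/q'},F_W(p,q)\}$.
\end{lemma}
\begin{proof}
A $5\times5$ sign matrix not equivalent to $W$ has two columns with inner product of modulus at least three. It then has a $4\times2$ submatrix of rank one, and \eqref{eq:rect} gives the lower bound.

For the upper bound use \eqref{eq:Ex} with $P=\sigma_0^2+\sigma_1^2$ and $Q=\sigma_2^2+4x_5^2$. We have $P+Q\le4\|x\|_2^2$ and $(\sigma_2+x_5)^2\le\frac54Q$, so
\[
 \|Ex\|_4^4\le2P^2+3PQ+\big(\tfrac14+\tfrac{25}{16}\big)Q^2\le2(P+Q)^2\le32\|x\|_2^4.
\]
H\"older's inequality gives $\|E\|_{2\to2\lambda}^{2\lambda}\le8^{2-\lambda}32^{\lambda-1}=2\cdot4^\lambda$. Now apply \eqref{eq:riesz}.
\end{proof}

\begin{lemma}\label{lem:89}
If $1\le\lambda\le3/2$, the minimum of $\|A\|_{p\to q'}^s$ over the $8\times9$ sign matrices is $2\cdot6^\lambda$.
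\end{lemma}
\begin{proof}
For the lower bound it suffices, by \eqref{eq:rect}, to find two columns with inner product of modulus at least four. Suppose there are none. Columns with the same product of entries have inner product divisible by four, so they are orthogonal. The larger of the two parity classes has $c\ge5$ members.

This class extends to an orthogonal basis of sign vectors. To see this, normalize one member to the constant vector; two further members then split the coordinates into four pairs. A sign vector orthogonal to these three is either their product up to sign, or has the form $w\otimes(1,-1)$ with $w\in\{-1,1\}^4$. Mutually orthogonal $w$ lie in one parity family. That family and the product complete the basis.

Each of the other $9-c$ columns has eight inner products with this basis. They are congruent to $2$ modulo $4$ and their squares sum to $64$, so one of them is $\pm6$. It must occur at one of the $8-c$ added vectors. Two columns therefore share an added vector, and up to sign each differs from it in one coordinate. Their inner product has modulus at least four, a contradiction.

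For the upper bound let $A$ be a submatrix of a Hadamard matrix of order twelve, so that $\|A\|_{2\to2}^2\le12$. By H\"older's inequality and \eqref{eq:riesz}, it suffices to prove $\|A^t\|_{2\to3}^3\le12\sqrt6$. Let $\|y\|_2=1$, and order the columns so that $z_j=\langle a_j,y\rangle^2$ is nonincreasing. Then $z_1\le8$ and $\sum z_j\le12$. If $z_1+z_2\le11$, weak majorization gives $\sum z_j^{3/2}\le8^{3/2}+3^{3/2}+1<29<12\sqrt6$.

Otherwise $11<z_1+z_2\le8+|\langle a_1,a_2\rangle|\le12$, so after a sign change $\langle a_1,a_2\rangle=4$. The vectors $(a_1\pm a_2)/2$ are orthogonal, with squared norms $6$ and $2$. Their inner products $u,v$ with $y$ satisfy $u^2+3v^2\le6$ and $u^2+v^2>11/2$, whence $|u|>|v|$. Also $z_j<1$ for $j\ge3$. Therefore
\[
 \sum_jz_j^{3/2}\le2|u|(u^2+3v^2)+(12-2u^2)\le12|u|+12-2u^2\le12\sqrt6,
\]
because the last polynomial increases for $0\le|u|\le\sqrt6$.
\end{proof}

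\subsection{Proof of Theorem~\ref{thm:diag}}
Fix $1<t<2$. By Proposition~\ref{prop:large}(i) and \eqref{eq:kappa}, there are $m_0$ and a neighborhood of $(t,t)$ on which $k(m,n)^s<4/3$ for all $m>m_0$. Shrink the neighborhood so that $8^\lambda\le9$ and $m_0^{\lambda-1}\le16/15$. Then $4^\lambda\le5$, and Lemma~\ref{lem:89} gives
\[
 k(8,9)^s=\tfrac29\,6^\lambda=\tfrac43\,6^{\lambda-1}.
\]
Let $m\le m_0$. By \eqref{eq:had}, $k(m,n)\le k(8,9)$ if $N\notin\{3,5,6,9\}$. The same holds if $N\in\{3,6,9\}$ and $m\notin\{7,8\}$. Every remaining size arises from $8\times9$, $5\times5$ or $4\times5$ by deleting rows or columns without changing $\nu$. Hence
\[
 C(p,q)=\max\{k(8,9),\ k(5,5),\ k(4,5)\}.
\]

It remains to identify $k(4,5)$. A $4\times5$ sign matrix not equivalent to $D_3^t$ has a repeated column type or is equivalent to $D_2^t$. In both cases it has a rank-one submatrix with eight entries, so $\|A\|_{t\to t'}^{t'}\ge8$. For $D_3$ we have $H(u)+H(D_3u)=\log16$ in Lemma~\ref{lem:first}. With $\alpha=1-2/p$ and $p\uparrow2$, that lemma gives
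\[
 \log\|D_3\|_{p\to p'}^2-\log8^{2/p'}=\alpha\log2+o(\alpha)<0.
\]
By Riesz's theorem $\|D_3\|_{p\to p'}^{p'}$ is nonincreasing in $p'\ge2$, so it is smaller than $8$ for every $1<p<2$. By continuity $k(4,5)=F_{D_3^t}$ near $(t,t)$. With Lemma~\ref{lem:55} this proves \eqref{eq:near}. Formula \eqref{eq:diag} follows because $D_3$ is also a submatrix of $W$.

The constant vector gives $\|W\|_{p\to s}^s\ge25(3/5)^s$, which exceeds $8$ for $s\le20/9$. This yields the first closed form.

For the second it suffices to show that $\limsup_{p\downarrow1}\|W\|_{p\to s}^s\le6$, since $6/5<4/3$. Normalize a maximizing pair by $\|x\|_1=\|y\|_1=1$. Then $\|x\|_p\|y\|_p\le y^tWx\le1$, and Jensen's inequality gives
\[
 \|W\|_{p\to s}^s\le(\|x\|_p\|y\|_p)^{-s}\le\exp\Big(-\sum_j|x_j|\log|x_j|-\sum_i|y_i|\log|y_i|\Big).
\]
Every limit pair as $p\downarrow1$ has $y^tWx=1$, so its supports span a rank-one submatrix of $W$. At such a pair the right side is at most the number of entries of this submatrix. Two distinct rows $i,j$ of $W$ are proportional on at most three columns, and on three only if these avoid $i$ and $j$. The same holds for columns. So a rank-one submatrix has at most six entries. \qed

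\section{Comparison with the Khintchine constant}
\subsection{Lower bounds}
Averaging over all sign changes of the coordinates of $y\in\mathbb R^m$ gives, for every $m\times n$ sign matrix,
\begin{equation}\label{eq:average}
 \|A^t\|_{q\to s}^s\|y\|_q^s\ge\Ex\sum_j\big|\langle a_j,(\varepsilon_iy_i)_i\rangle\big|^s=n\Ex|S_y|^s.
\end{equation}
Take $n\ge m^\lambda$. For $q\le2$, optimize over $y$ and $m$. For $q\ge2$, take $y$ constant, let $m\to\infty$ and use the central limit theorem. In both cases $\limsup_{m+n\to\infty}k(m,n)\ge\kappa$. Together with \eqref{eq:two}, this proves the lower bounds in Theorem~\ref{thm:all} and those for the upper limits in Theorem~\ref{thm:asym}.

\subsection{A bound for every size}
\begin{lemma}\label{lem:sample}
Let $q\le2$, $\lambda\ge15$, $m\ge2$ and $0<\epsilon\le1$. For every $n$,
\[
 k(m,n)^s\le(1+\epsilon)\sup_{y\in\mathbb R^m,\ \|y\|_q\le1}\Ex|S_y|^s+1+\frac{m^2}\epsilon\min\Big\{1,\frac{9\lambda^2}m\Big\}^4.
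\]
\end{lemma}
\begin{proof}
Consider the sets $\Gamma=\{a\in\{-1,1\}^m:|\langle a,y\rangle|>1\}$ with $y\in\mathbb R^m$. A slight contraction of $y$ preserves $\Gamma$ and moves $y$ off the $2^m$ hyperplanes $\langle a,\cdot\rangle=1$. So the number of these sets is at most the number of cells, which is at most $\sum_{i\le m}\binom{2^m}i\le2^{m^2}$.

Choose the columns $a_j$ independently and uniformly. Chernoff's bound with parameter $\epsilon$, and $e^\epsilon-1\le\epsilon+\epsilon^2$, show that
\begin{equation}\label{eq:count}
 \#\{j:a_j\in\Gamma\}\le(1+\epsilon)n2^{-m}|\Gamma|+m^2/\epsilon
\end{equation}
fails with probability at most $e^{-m^2}$ for each $\Gamma$. Put $\mu=2\sqrt{\log(2n)/m}$. By Hoeffding's inequality, $|\langle a_i,a_j\rangle|\le\mu m$ for all $i\ne j$ with probability at least $3/4$. Since $(2/e)^{m^2}<3/4$, some $A$ has this property and satisfies \eqref{eq:count} for all $\Gamma$.

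Let $\tau=(m\min\{1,2\mu\})^\lambda$, $\|y\|_q\le1$ and $w=A^ty$. Integrating \eqref{eq:count} over the level sets gives
\begin{equation}\label{eq:bulk}
 \sum_j\min(|w_j|^s,\tau)\le(1+\epsilon)n\Ex|S_y|^s+m^2\tau/\epsilon.
\end{equation}
We claim that
\begin{equation}\label{eq:peak}
 \sum_j(|w_j|^s-\tau)_+\le m^\lambda.
\end{equation}
If $2\mu\ge1$, the left side is zero. Otherwise let $\|x\|_2\le1$, and let $z_1\ge\cdots\ge z_\ell$ be those numbers $\langle a_j,x\rangle^2/m$ that exceed $2\mu$, if there are any. Gershgorin's theorem gives $\sum z_i\le1+(\ell-1)\mu$, hence $z_1+\frac12\sum_{i\ge2}z_i\le1$. For $i\ge2$ it follows that $z_i\le2/3$ and $z_i^\lambda\le z_i/2$. Thus $\sum z_i^\lambda\le1$.

Consequently $\|A_J^t\|_{2\to2\lambda}^{2\lambda}\le m^\lambda+|J|\tau$ for every $J$. By \eqref{eq:riesz} the same bound holds for $\|A_J^t\|_{q\to s}^s$. The choice $J=\{j:|w_j|^s>\tau\}$ proves \eqref{eq:peak}.

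Finally, $(\log2n)^{\lambda/2}/n$ decreases for $n\ge m^\lambda$, and $\log(2m^\lambda)\le(\lambda+1)\log m$. Therefore
\[
 \frac\tau\nu\le\min\Big\{1,\frac{16(\lambda+1)\log m}m\Big\}^{\lambda/2}\le\min\Big\{1,\frac{9\lambda^2}m\Big\}^4.
\]
The last step uses two facts valid for $\lambda\ge15$: one has $16(\lambda+1)\log(9\lambda^2)\le9\lambda^2$, and $m^4(\log m/m)^{\lambda/2}$ decreases for $m\ge9\lambda^2$. Add \eqref{eq:bulk} and \eqref{eq:peak} and divide by $\nu$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:all}}
Only the upper bounds remain. Note that $k(1,n)=1$, and that by \eqref{eq:reduce} we may assume $q\le2$.

Let first $q=2$ and $s=2\lambda\ge30$. For $\|y\|_2=1$ we use the inequality of Gao and Qian \cite[Lemma 2.1]{GQ}, valid for $s\ge4$:
\[
 \Ex|S_y|^s\le\gamma_s^s\sum_iy_i^2\big(1-\tfrac23y_i^2\big)^{(s-2)/2}.
\]
For completeness, integration by parts gives $\Ex|S_y|^s=(s-1)\sum_iy_i^2\,\Ex|S_y-y_i\varepsilon_i+y_iV|^{s-2}$, where $V$ is independent and uniform on $[-1,1]$. The variable $V$ is itself a Rademacher series of variance $1/3$, so the sharp Khintchine inequality applies to each term.

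Since $\sum y_i^4\ge1/m$, we obtain $\Ex|S_y|^s\le\gamma_s^s(1-\frac2{3m})$. Lemma~\ref{lem:sample} with $\epsilon=1/(3m)$ now gives
\[
 k(m,n)^s\le\gamma_s^s+1-\frac{\gamma_s^s-3^{10}\lambda^8}{3m}\le\gamma_s^s+1.
\]
Indeed, Stirling's formula gives $\gamma_s^s\ge(2\lambda/e)^\lambda\ge(11\lambda/15)^{15}>10^6\lambda^8$ for $\lambda\ge15$.

If $q<2$ and $\lambda\ge15$, Lemma~\ref{lem:sample} with $\epsilon=1$ gives $C(p,q)^s\le2\kappa^s+1+81\lambda^4$. By \eqref{eq:kappa} this is at most an absolute multiple of $\kappa^s$.

For $\lambda\le15$, Proposition~\ref{prop:large}(ii) for large $m$ and \eqref{eq:had} for bounded $m$ show that $K_0=\sup\{C(p,2)^{p'}:2\le p'\le30\}$ is finite. By \eqref{eq:reduce} and \eqref{eq:riesz}, $C(p,q)^s\le K_0$ whenever $\lambda\le15$. This proves \eqref{eq:all} and \eqref{eq:mixed}.

For the limit, fix $\delta>0$. By Proposition~\ref{prop:large}(ii) and \eqref{eq:had}, there is $m_0$ such that
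\[
 C(p,2)^s\le\max\big\{\gamma_s^s+1+\delta,\ \tfrac85m_0^{\lambda-1}\big\}\qquad(3/2\le p<2).
\]
The right side tends to $2+\delta$ as $p\uparrow2$. Since $2^{1/s}\le C(p,q)\le C(p,2)$ for $q\ge2$, the limit is $\sqrt2$, uniformly in $q$. \qed

\subsection{Proof of Theorem~\ref{thm:asym}}
Using each sign vector at most $\lceil n/2^m\rceil$ times as a column gives $k(m,n)^s\le(1+2^m/n)\kappa^s$. This handles bounded $m$, and Proposition~\ref{prop:large} handles $m\to\infty$. It remains to prove that $C(p,q)>\kappa$ for $q<2$. If $p=q$, then $\kappa=1$ and \eqref{eq:diag} applies. Let $p<q$, so that $\kappa>1$ by \eqref{eq:kappa}.

A nonnegative nonincreasing sequence in the unit ball of $\ell_q$ satisfies $y_i\le i^{-1/q}$. These sequences thus form a compact subset of $\ell_2$, and $\kappa$ is attained at one of them, with $\|y\|_q=1$. By Taylor's formula, deleting the coordinate $y_i$ lowers $\Ex|S_y|^s$ by $O(y_i^2)$. Hence
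\[
 \kappa^s-O(y_i^2)\le\kappa^s(1-y_i^q)^{s/q}\le\kappa^s(1-y_i^q).
\]
Since $q<2$, the nonzero coordinates are bounded away from zero. So $y$ has finite support, of size $m\ge2$ because $\kappa>1$.

The function $f(a)=|\langle a,y\rangle|^s$ is not constant on $\{-1,1\}^m$. Let $n\ge m^\lambda$ be odd, and let $A$ be any $m\times n$ sign matrix. Each Walsh coefficient of $\varepsilon\mapsto\sum_jf(\varepsilon a_j)$, with coordinatewise products, is the corresponding coefficient of $f$ times a sum of $n$ signs. Such a sum is nonzero, so this function is not constant either. Its maximum exceeds its mean $n\kappa^s$, and \eqref{eq:average} is strict. Thus $k(m,n)>\kappa$. \qed

\end{document}
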